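\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title[Lagrangian coverings]{Lagrangian coverings of O'Grady tenfolds and of hyperk\"ahler eightfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove O'Grady's Lagrangian covering conjecture for the symplectic resolutions of all projective locally trivial deformations of O'Grady's singular tenfold, and for infinitely many locally complete families of $K3^{[4]}$-type. We also obtain surface decompositions in the sense of Voisin, except for certain tenfolds which carry a rational Lagrangian fibration. The correspondences come from monodromy and from rational curves which deform along Noether--Lefschetz divisors.
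\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\subsection{Lagrangian coverings}
Let $V$ be a projective hyperk\"ahler manifold of dimension $2n$ with symplectic form $\sigma_V$. O'Grady conjectured that $V$ is covered by Lagrangian subvarieties, see \cite{Vo3}. Voisin \cite{Vo2} asked for a stronger structure. A \emph{surface decomposition} of $V$ consists of smooth projective surfaces $B_i$ with holomorphic $2$-forms $\sigma_i$, and generically finite surjective morphisms from a smooth variety,
\[ V \xleftarrow{\ \phi\ } \Gamma \xrightarrow{\ \psi\ } B_1\times\cdots\times B_n, \qquad \phi^*\sigma_V=\psi^*(\sigma_1+\cdots+\sigma_n). \]
Products of curves in the $B_i$ then give a Lagrangian covering. If we use curves in only $k$ of the factors, we find that $V$ is swept out by algebraically coisotropic subvarieties of codimension $k$.

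The Hilbert scheme of points of a K3 surface has a tautological surface decomposition, but the surface is lost under a general projective deformation. Voisin found decompositions for most of the families with an explicit projective construction, for example for Fano varieties of lines and for the eightfolds of Lehn, Lehn, Sorger and van Straten. In this paper we treat two infinite series of families without using a projective model.

\subsection{O'Grady tenfolds}
Let $Y$ be of OG10-type. Up to birational equivalence, $Y$ resolves a locally trivial deformation of O'Grady's singular moduli space precisely if $\Pic(Y)$ contains a class of square $-6$ and divisibility $3$ \cite{BL1,MO}. The projective manifolds with such a class form infinitely many $20$-dimensional families.

\begin{thm}\label{thm:OG}
Let $Y$ be a projective manifold of OG10-type whose Picard lattice contains a class of square $-6$ and divisibility $3$. Then $Y$ is covered by Lagrangian subvarieties. Unless $\Pic(Y)$ is an isotropic lattice of rank $2$, the manifold $Y$ has a surface decomposition.
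\end{thm}

The very general member of each family has a transcendental lattice of rank $22$. So it does not arise from sheaves on a projective K3 surface, twisted or not.

\subsection{Eightfolds}
The second result reaches Picard rank one. We view $H_2(Z,\BZ)$ as the dual of the Beauville--Bogomolov lattice.

\begin{thm}\label{thm:K34}
Let $Z$ be of $K3^{[4]}$-type. Assume that there is a Hodge class $\beta\in H_2(Z,\BZ)$, not necessarily primitive, with
\[ (\beta,\beta)=\frac{b^2}{2}-\frac23\qquad\text{for an integer } b\geq 2. \]
Then $Z$ has a surface decomposition.
\end{thm}

\begin{cor}\label{cor:primes}
Let $p\equiv 11 \bmod 12$ be a prime. Every variety of $K3^{[4]}$-type with a polarization of square $6p$ and divisibility $3$ has a surface decomposition. In particular, it is covered by Lagrangian subvarieties.
\end{cor}

Each such prime gives a locally complete family. To our knowledge, in any fixed dimension $2n>4$ these properties were known for only finitely many locally complete families of $K3^{[n]}$-type. We do not settle the two questions in general. Eightfolds of other degrees and tenfolds of Picard rank one are not covered by our arguments.

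\subsection{Strategy}
Both $Y$ and $Z$ share their transcendental Hodge structure with a fourfold $X$ of $K3^{[2]}$-type, and we reduce both theorems to $X$.

For $Y$ we use pencils of plane cubics to join two strata of a singular $20$-dimensional moduli space by rational curves. These curves realize every type of primitive class of positive square. They deform along the corresponding Noether--Lefschetz divisor by a version of an argument of Ran \cite{Ran}, see also \cite{AV,CMP}. For $Z$ we intersect two exceptional divisors on a tenfold. This yields a correspondence between $X\times X$ and $Z$, analogous to Voisin's rational map for cubic fourfolds \cite{Vo1}. Finally, we decompose $X$ with the help of a monodromy operator of infinite order. The idea of combining a correspondence in $X^3$ with a uniruled divisor is Voisin's \cite{Vo2}.

\subsection{Convention}
We work over $\BC$, write $q$ and $(\,,)$ for the Beauville--Bogomolov form, and often omit pullbacks. A holomorphic form on a compact K\"ahler manifold is identified with its cohomology class. A subvariety is \emph{isotropic} for a holomorphic $2$-form $\sigma$ if $\sigma$ vanishes on its smooth locus. Two standard facts are used throughout. Subvarieties of isotropic subvarieties are isotropic. An effective cycle $\Gamma$ has isotropic support if and only if $[\Gamma]\cup\sigma=0$; for this, pair with $\bar\sigma$ and a power of a K\"ahler class.

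\section{Isotropic correspondences}
\subsection{Overview}
We show that a Lagrangian correspondence with any number of surfaces yields a surface decomposition. We then explain how to pass from general periods to all periods.

\subsection{Removing surfaces}
\begin{lemma}\label{lemma:cut}
Let $V$ be projective hyperk\"ahler of dimension $2n$, and let $B_1,\dots,B_N$ be smooth projective surfaces with non-zero holomorphic $2$-forms $\sigma_i$. Let $R\subset V\times\prod_i B_i$ be a subvariety of dimension $n+N$ which dominates $V$ and is isotropic for $\sigma_V-\sum_i\sigma_i$. Then such a subvariety also exists for a subcollection of $n$ of the surfaces.
\end{lemma}
\begin{proof}
We have $N\geq n$ by dominance. Assume $N>n$ and let $r\in R$ be general. The kernel $K$ of the surjection $T_rR\to TV$ is non-zero, so it has non-zero image in some $TB_i$. Moreover $T_rR\cap TB_i$ has dimension at most one. Indeed, otherwise $R$ would contain a copy of $B_i$, and $\sigma_i$ would vanish.

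Choose a line $\lambda\subset TB_i$ which does not contain the image of $K$ and meets $T_rR\cap TB_i$ trivially. Let $C\subset B_i$ be a curve which is smooth at the image of $r$ with tangent $\lambda$. The preimage of $C$ in $R$ is smooth of dimension $n+N-1$ at $r$. At this point it is submersive over $V$, and forgetting $B_i$ is an immersion. Since $\sigma_i$ vanishes on $C$, we have removed one surface. Now use induction.
\end{proof}

\subsection{Periods}\label{sec:periods}
Let $\Lambda=U^3\oplus E_8(-1)^2\oplus A_2(-1)$ be the OG10 lattice. By Eichler's criterion \cite[Lemma 3.5]{GHS}, the classes $\Sigma$ of square $-6$ and divisibility $3$ form one $O(\Lambda)$-orbit, and so do the classes $\rho$ of square $-2$. Their complements $\Sigma^\perp$ and $\rho^\perp$ are the $K3^{[2]}$ and the $K3^{[4]}$ lattice respectively.

Fix $\Sigma$ and a primitive class $h\in\Sigma^\perp$ such that
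\begin{equation}\label{aniso}
q(h)>0\quad\text{and}\quad \langle\Sigma,h\rangle \text{ is anisotropic.}
\end{equation}
The lattice $T=\langle\Sigma,h\rangle^\perp$ has signature $(2,20)$ and contains a copy of $U$. Acting by $-1$ on this copy exchanges the two components of its period domain, so it suffices to consider one component $\CD$.

For $\omega\in\CD$ we obtain Hodge structures on $\Sigma^\perp$ and $\Lambda$, and also on $\rho^\perp$ if we are given $\rho\in T^\perp$. They are the periods of projective manifolds $X$, $Y$, $Z$ of $K3^{[2]}$, OG10 and $K3^{[4]}$-type \cite{Hu}. These are unique up to birational equivalence by the Torelli theorem and the known monodromy groups \cite{M1,On}. We normalize the symplectic forms to have the same class in $T_\BC$.

We call $\omega$ \emph{general} if $T$ has no non-zero Hodge classes, its only Hodge isometries are $\pm1$, and the real $2$-plane of $\omega$ contains no non-zero rational vector. The other periods form a meagre set. For general $\omega$ the fourfold $X$ has Picard rank one, hence is unique up to isomorphism.

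\subsection{Specialization}
Let $V$ stand for $Y$ or $Z$, and let $2n=\dim V$. For $0\neq\gamma\in H_2(X,\BZ)$ let $K_\gamma\subset X$ be the union of the images of genus $0$ stable maps of class $\gamma$. We call $(V,X)$ \emph{good} if for some $\gamma$ and some $c_i\in\BQ$ there is a $2n$-dimensional subvariety
\[ \Gamma\subset V\times K_\gamma^{\,n} \]
which dominates $V$ and is isotropic for $\sigma_V-\sum_i c_i\,\mathrm{pr}_i^*\sigma_X$. For general $\omega$ this property depends only on $\omega$.

\begin{lemma}\label{lemma:spec}
If $(V,X)$ is good for a non-meagre set of periods, then every $V$ with period in $\CD$ has a surface decomposition.
\end{lemma}
\begin{proof}
Let $(V,X)$ be any pair with period in $\CD$, and restrict their Kuranishi families to a small ball $\CD'\subset\CD$. Assume that the fibers are good over a non-meagre subset of $\CD'$. By countability we may assume that $[\Gamma]$, $\gamma$ and the $c_i$ are constant on this subset.

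In a family of K\"ahler manifolds, the effective cycles of a fixed class form a space which is proper over the base \cite{Fu}, and the same holds for stable maps. Hence the locus where $[\Gamma]$ is represented by an effective cycle on $V_t\times K_\gamma^n$ is closed analytic. So is the locus where $[\Gamma]\cup(\sigma_V-\sum_i c_i\mathrm{pr}_i^*\sigma_X)=0$. Both loci are therefore all of $\CD'$. The degree over $V_t$ is positive and constant, so all fibers over $\CD'$ are good. Since $\CD$ is connected, all pairs are good.

Now let $(V,X)$ be good. Every component of $K_\gamma$ is uniruled of dimension at most $3$. On a resolution of it, $\sigma_X$ is pulled back from the rational quotient, which has dimension at most $2$. So on a smooth generically finite cover of $\Gamma$, the form $\sigma_V$ is a sum of forms pulled back from $n$ varieties $B_i$ of dimension at most $2$. Since $\sigma_V^n\neq0$, the $B_i$ are surfaces and the cover dominates their product.
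\end{proof}

\section{Rational curves}
\subsection{Overview}
The goal of this section is a Lagrangian correspondence between $Y$ and $X^4$. We construct it for moduli spaces of sheaves and then deform it.

\subsection{Moduli spaces}\label{sec:moduli}
Let $S\to\p^2$ be a K3 double plane with $\Pic(S)=\BZ H$. Let $\epsilon\in\{0,1\}$ and $v=(0,H,\epsilon)$. For $k=1,2,3$ let $M_k$ be the moduli space of semistable sheaves with Mukai vector $kv$. It is a primitive symplectic variety of dimension $2k^2+2$. Determinant classes give identifications $H^2(M_k,\BZ)=v^\perp$ \cite{PR1,PR2}, which are compatible with direct sums.

By the local Torelli theorem \cite{BL2}, the locally trivial deformations $M_{k,t}$ are parametrized by a $21$-dimensional ball $\Delta$ in the period domain of $v^\perp$. They are projective if they have a Hodge class of positive square. We write $X_t=M_{1,t}$ and shrink $\Delta$ when needed.

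\begin{lemma}\label{lemma:sum}
The direct sum morphisms deform over $\Delta$ to morphisms
\[ \nu:X_t^2\to M_{2,t},\qquad M_{2,t}\times X_t\to M_{3,t},\qquad X_t^3\to M_{3,t}. \]
Each pulls back the symplectic class to the sum of the symplectic classes of the factors.
\end{lemma}
\begin{proof}
For $t=0$ the images are $\mathrm{Sing}\,M_2$, $\mathrm{Sing}\,M_3$ and $\mathrm{Sing}\,\mathrm{Sing}\,M_3$. Their normalizations are $\Sym^2M_1$, $M_2\times M_1$ and $\Sym^3M_1$. A locally trivial deformation induces locally trivial deformations of these loci, of their normalizations, and of the quasi-\'etale covers $M_1^k\to\Sym^kM_1$. Since $H^1(M_k,\mathcal O)=0$, small locally trivial deformations of the products are products. Pullback is a morphism of Hodge structures, so each factor has period $t$.
\end{proof}

Let $\pi:Y_t\to M_{2,t}$ be the blowup of the reduced singular locus. It is a manifold of OG10-type. The exceptional divisor $\Sigma$ has square $-6$ and divisibility $3$, and $\pi^*$ identifies $v^\perp$ isometrically with $\Sigma^\perp$. Away from the diagonal, $\Sigma$ is a smooth $\p^1$-fibration over $\Sym^2X_t$. Over the diagonal the fibers are $3$-dimensional quadrics. For $t=0$ these facts are in \cite{OG,LS,Rap,PR1}, and they persist by local triviality.

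\subsection{Pencils of cubics}
Let $\ell_0,\ell_1,\ell_2,\ell_3\subset\p^2$ be general lines and $Q$ a general conic. Let $C_0,\dots,C_3$ and $C_Q$ be their preimages in $S$. Consider the pencil in $|3H|$ spanned by
\[ C_0+C_Q\quad\text{and}\quad C_1+C_2+C_3 . \]
All other members are integral. Indeed, a non-integral member contains the preimage of a line through three of the nine base points in $\p^2$, and the $\ell_i$ are the only such lines.

Let $\widetilde S\to S$ be the blowup of the $18$ base points, with exceptional curves $e_j$. We define a line bundle $L=\mathcal O(\sum_j n_je_j)$ by assigning a pair of integers to each base point in $\p^2$. Our starting values are:
\[
\begin{array}{c|ccc}
\epsilon=0&\ell_0&Q&Q\\ \hline
\ell_1&(0,-1)&(1,0)&(1,0)\\
\ell_2&(1,0)&(1,0)&(1,0)\\
\ell_3&(1,0)&(1,0)&(2,1)
\end{array}
\qquad
\begin{array}{c|ccc}
\epsilon=1&\ell_0&Q&Q\\ \hline
\ell_1&(0,0)&(1,0)&(1,0)\\
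\ell_2&(1,0)&(1,0)&(1,1)\\
\ell_3&(1,0)&(2,0)&(2,1)
\end{array}
\]
In both tables $N:=\sum_j n_j(n_j-1)/2$ equals $2$. We obtain $N=3$ by changing the last two entries of the third row to $(2,0)$ if $\epsilon=0$, and by changing $(1,1)$ to $(2,0)$ if $\epsilon=1$. Replacing an entry $(1,0)$ by $(1+m,-m)$ increases $N$ by $m(m+1)$. Every natural number is a sum of three triangular numbers, so we reach every $N\geq2$. In all cases we have:
\begin{enumerate}
\item[(i)] The degrees of $L$ on $C_0,C_Q$ are $1+\epsilon,\,8+2\epsilon$. Its degrees on $C_1,C_2,C_3$ are $1+\epsilon,\,3+\epsilon,\,5+\epsilon$.
\item[(ii)] The two integers of a pair are different for at least five base points on $Q$, and for at least two on each $\ell_i$.
\end{enumerate}

By (i), the restrictions of $L$ to the two reducible members are strictly semistable. Their stable factors are
\begin{gather*}
F=L|_{C_Q}(-H),\quad E_0=L|_{C_0}\qquad\text{and}\\
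E_i=L|_{C_i}(-(i-1)H),\quad i=1,2,3,
\end{gather*}
with Mukai vectors $2v$ for $F$ and $v$ for the $E_i$. The other restrictions are stable. Hence $L$ defines an embedding $f:\p^1\to M_3$ which meets the singular locus in exactly two points.

The curves $f$ depend on $13$ parameters. Condition (ii) implies that $F$ sweeps out an open subset of $M_2$, and each $E_i$ an open subset of $M_1$. To see this for $F$, fix $Q$. The six base points on $Q$ move independently. Up to a constant, $F$ is the Abel--Jacobi image of $\sum_j\delta_jp_j$, where $p_j\in C_Q$ lies over the $j$-th base point and $\delta_j$ is the difference of the pair. Five general points span the canonical space of the genus $5$ curve $C_Q$, so this map is dominant. The argument for the genus $2$ curves $C_i$ is the same.

The pushforward of $L$ to $K(S)$ has Mukai vector $u=(1,0,1-N)$. By Riemann--Roch, the degree of $x\in v^\perp$ on $f$ is $\pm(x,u)$. Taking $x=(0,0,1)$ shows that the class $[f]\in(v^\perp)^\vee$ is primitive. Since $(u,v)=-\epsilon$, we have
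\[ ([f],[f])=2N-2-\epsilon/2 . \]
These are all positive squares which occur in the dual of the $K3^{[2]}$ lattice. By Eichler's criterion, a primitive class is determined up to isometry by its square, and these isometries extend to $\Lambda$ fixing $\Sigma$. We can therefore choose $\epsilon$, $N$ and the marking such that $[f]$ is proportional to the class $h$ of Section~\ref{sec:periods}. Its Noether--Lefschetz divisor $\Delta_h\subset\Delta$ is then an open subset of $\CD$.

\subsection{Deformation}
\begin{prop}\label{prop:R}
For all $t\in\Delta_h$ near $0$ there is a $13$-dimensional subvariety $R\subset Y_t\times X_t^4$ which dominates each of the five factors and is isotropic for
\[ \sigma_Y+\sigma_0-\sigma_1-\sigma_2-\sigma_3 , \]
where $\sigma_0,\dots,\sigma_3$ are the four pullbacks of $\sigma_X$.
\end{prop}
\begin{proof}
Let $f$ be general in the family above.

\emph{Step 1: Resolving the two points.} At the two singular points on $f$ the stable factors are pairwise distinct. By \cite{AS,BZ} the germ of $M_3$ there is the product of the stratum with a quiver variety for a graph without loops and dimension vector $(1,\dots,1)$. The first graph has two vertices joined by four edges, and the second is a triangle with doubled edges. The quiver varieties have dimension $6$ and $8$. They have symplectic resolutions whose central fibers are of pure dimension $3$ and $4$ \cite[Thm.~5.8]{Nak}.

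Near both points the family over $\Delta$ is trivial. We resolve it there and glue the result to the smooth locus of the family. This gives a complex manifold $\mathcal U\to\Delta$ of dimension $41$. The curve $f$ lifts to $\mathcal U$, and $K_{\mathcal U}$ has degree zero on it because the resolutions are crepant. The lift meets the preimages $\mathcal A$ and $\mathcal A'$ of the two strata, which have pure codimension $3$ and $4$.

\emph{Step 2: Dimension count.} Let $\CH$ be the germ at $f$ of the space of $2$-pointed rational curves in $\mathcal U$ whose markings lie on $\mathcal A$ and $\mathcal A'$. Every component has dimension at least
\[ (41-3)+2-3-4=33. \]
The curves lie in fibers over $\Delta$, and their class is a Hodge class there. Hence $\CH$ maps to $\Delta_h$, which has dimension $20$.

A curve in the central fiber $\CH_0$ maps isomorphically onto a line in $|3H|$. By the incidence conditions, this line is one of our pencils. The curve is then a rational point of the Picard scheme of the generic member of the pencil. Since the pencil has sections, every such point comes from the countable group $\Pic(\widetilde S)$. It follows that $\dim\CH_0=13$, and that the map from $\CH_0$ to the two strata has finite fibers near $f$.

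Choose a component of $\CH$ which contains the explicit family. It has dimension $33$ and maps openly to $\Delta_h$ with $13$-dimensional fibers. By Lemma~\ref{lemma:sum}, evaluation at the markings maps its fiber over $t$ to $Y_t\times X_t^4$. At a general point of the explicit family this map is finite, the fibers over $Y_0$ have dimension $3$, and those over each $X_0$ have dimension $9$. By semicontinuity, for nearby $t$ we obtain a $13$-dimensional germ in $Y_t\times X_t^4$ which dominates every factor.

\emph{Step 3: Isotropy.} The variety $M_{3,t}$ is projective. The points of $Y_t\times X_t^4$ whose two images in $M_{3,t}$ are joined by a rational curve come from countably many algebraic families of curves. On a smooth model of such a family, the symplectic class pulls back to a holomorphic $2$-form. This form descends to the base, so its restrictions to the two markings agree. By Lemma~\ref{lemma:sum} each family thus yields an isotropic subvariety. One of these contains our germ, and its dimension is at most $26/2=13$.
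\end{proof}

\section{Monodromy}
\subsection{Overview}
Fix a general $t\in\Delta_h$ and write $X=X_t$, $Y=Y_t$. We may assume that $h$ is ample on $X$. By \cite{CMP,OSY} there is a uniruled prime divisor $D\subset X$. Since $\sigma_X$ has rank $2$ on $D$, a resolution $\widetilde D$ maps to a smooth surface $B$ with general fiber $\p^1$, and $\sigma_X$ descends to a form $\sigma_B\neq0$. In this section we prove the following.

\begin{prop}\label{prop:X}
There is a $4$-dimensional subvariety $\Gamma_X\subset X\times B\times B$ which dominates $X$ and is isotropic for $2\sigma_X-\mathrm{pr}_1^*\sigma_B-\mathrm{pr}_2^*\sigma_B$.
\end{prop}

For $x\in X$ let $G_x=\pi^{-1}(\nu(x,x))$ be the quadric threefold over $x$. Let $W$ be a resolution of the component of $Y\times_{M_{2,t}}\widetilde D^2$ which dominates $\widetilde D^2$. It has dimension $7$, and we write $[W]$ for its pushforward to $Y$. We will move $G_x$ by monodromy until it meets $W$.

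\subsection{Intersection numbers}
The Fujiki constant of $Y$ is $945$ \cite{Rap}. Thus $\int_Y\alpha_1\cdots\alpha_{10}$ is the sum over all pairings of the products of the $(\alpha_i,\alpha_j)$. Let $q^\vee\in H^4(Y,\BQ)$ be the class of the inverse form. Then
\begin{equation}\label{c2}
c_2(Y)=\tfrac32\,q^\vee .
\end{equation}
Indeed, $H^4(Y,\BQ)=\Sym^2H^2(Y,\BQ)$ by \cite{dCRS}, so the two classes are proportional by monodromy invariance. The Fujiki relation gives $\int q^\vee\alpha^8=3360\,q(\alpha)^4$. The formula $\chi(\alpha)=\binom{q(\alpha)/2+6}{5}$ of \cite{RO} gives $\int c_2\,\alpha^8=5040\,q(\alpha)^4$.

Consider the real isotropic classes $\eta_\pm=h\pm s\Sigma$, where $6s^2=q(h)$.

\begin{lemma}\label{lemma:numbers}
We have $\int_{G_x}\eta_-^3\neq0$ and $\int_W\eta_+^3(\sigma_Y\bar\sigma_Y)^2\neq0$.
\end{lemma}
\begin{proof}
On $G_x$ the class $h$ vanishes and $-\Sigma$ is ample. This gives the first claim.

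On $W$ the form $\sigma_Y$ is pulled back from a generically non-degenerate form on $B\times B$. So we need to show $\int_P\eta_+^3\neq0$ for the general fiber $P$ of $W\to B\times B$. Two general rulings of $D$ are disjoint. Otherwise all points of $D$ would be rationally equivalent, and $D$ would be isotropic by Mumford's theorem. Hence $P$ is a $\p^1$-bundle over $\p^1\times\p^1$. By adjunction, $\xi=\Sigma|_P$ is its relative canonical class. In particular, $\xi^2$ is pulled back from the base.

Let $\gamma$ be the class of a ruling and $m=h\cdot\gamma>0$. Since $X$ has Picard rank one, $(\gamma,\gamma)=m^2/q(h)$. On $P$ we have
\[ h^3=0,\qquad h^2\xi=-4m^2,\qquad h\xi^2=0 . \]
The bundle $T_Y|_P$ is filtered by $\mathcal O(-\xi)$, $\mathcal O(\xi)$ and the pullback of $T_{X\times X}$. The last one has trivial Chern classes on $\p^1\times\p^1$, so $c_2(Y)|_P=-\xi^2$. On the other hand, $q^\vee$ is the sum of the inverse form of $\Sigma^\perp$ and of $-\Sigma^2/6$. The first summand has degree $2(\gamma,\gamma)$ on $\p^1\times\p^1$. Multiplying \eqref{c2} by $\xi$ gives
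\[ -\xi^3=\tfrac32\big(-4(\gamma,\gamma)-\tfrac16\xi^3\big),\qquad\text{hence}\quad \xi^3=8(\gamma,\gamma). \]
We conclude that
\[ \int_P\eta_+^3=-12sm^2+\frac{8s^3m^2}{q(h)}=-\frac{32}{3}\,sm^2\neq0. \qedhere \]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:X}}
By \eqref{aniso} and Pell's equation, $H^2(Y,\BZ)$ has an isometry which is the identity on $T$ and multiplies $\eta_\pm$ by $e^{\pm a}$ for some $a>0$. It preserves the orientation, so it lies in the monodromy group \cite{On}. By the Torelli theorem it is induced by an effective $10$-cycle $\Theta\subset Y\times Y$, a limit of graphs. The cycle $\Theta$ acts on $H^*(Y)$ by a monodromy operator $w$, see \cite[Thm.~4.3]{Hu} and \cite[Sec.~3]{M1}. Since $w$ is a ring automorphism fixing $\sigma_Y$, the cycle $\Theta$ is isotropic for $\mathrm{pr}_1^*\sigma_Y-\mathrm{pr}_2^*\sigma_Y$.

We determine the leading eigenvalue of $w$ on $H^{14}(Y)$; compare \cite{Og} for automorphisms. The Lie algebra $\mathfrak{so}(H^2(Y))$ acts on $H^*(Y)$ by derivations. It lies in the Lie algebra generated by the Lefschetz operators and their duals, and its complexification contains the Hodge grading \cite{LL,V1}. Let $A$ be the element which acts by $\pm a$ on $\eta_\pm$ and by zero on $T$. Over $\BC$ it is conjugate to the operator which acts by $a(i-j)/2$ on $H^{i,j}$. Hence its largest eigenvalue on $H^{14}(Y)$ is $3a$, with multiplicity $h^{10,4}=1$. An eigenvector is
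\[ \zeta=\eta_+^3(\sigma_Y\bar\sigma_Y)^2 . \]
The ring automorphism $w\exp(-A)$ is trivial on $H^2$. It therefore fixes $\zeta$, commutes with $A$, and preserves the Hodge and Lefschetz decompositions. By the Hodge--Riemann relations it is unitary. We obtain
\[ \lim_{k\to\infty}e^{-3ak}\,w^k[G_x]=c\,\zeta,\qquad\text{where}\quad c\int_Y\zeta\,\eta_-^3=\int_{G_x}\eta_-^3 . \]
By Lemma~\ref{lemma:numbers} there is a $k$, independent of $x$, with $w^k[G_x]\cdot[W]\neq0$.

So for every $x\in X$ there are points $y_0,\dots,y_k\in Y$ such that $y_0\in G_x$, each $(y_{j-1},y_j)$ lies on $\Theta$, and $y_k$ lifts to $W$. The tuples consisting of $x$, the $y_j$ and the lift form a projective scheme. On a resolution of a component which dominates $X$ we have
\[ 2\sigma_X=y_0^*\sigma_Y=\dots=y_k^*\sigma_Y=\mathrm{pr}_1^*\sigma_B+\mathrm{pr}_2^*\sigma_B . \]
Its image in $X\times B\times B$ contains the required subvariety. \qed

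\medskip
Over a dense open subset $X^\circ\subset X$ the variety $\Gamma_X$ is \'etale. Since $\sigma_X$ is non-degenerate, it is then also \'etale over $B\times B$ at these points.

\section{Results}
\subsection{O'Grady tenfolds}
\begin{proof}[Proof of Theorem~\ref{thm:OG}]
If $\Pic(Y)$ is isotropic, then a birational model of $Y$ has a Lagrangian fibration \cite[Sec.~2]{MO}, which gives a covering. It remains to prove the second statement.

Under its hypothesis there is a class $h\in\Pic(Y)\cap\Sigma^\perp$ satisfying \eqref{aniso}. In rank $2$ this is the assumption. In higher rank it holds because a non-degenerate rational form in at least two variables takes values in more than one square class on any open cone. Hence the period of $Y$ lies in a domain $\CD$ as in Section~\ref{sec:periods}.

Let $t\in\Delta_h$ be general and near $0$. The variety $R$ of Proposition~\ref{prop:R} meets $Y_t\times(X_t^\circ)^4$. Composing with $\Gamma_X$ in each of the four factors, we obtain a $13$-dimensional subvariety of $Y_t\times B^8$. It dominates $Y_t$ and is isotropic for a form $\sigma_Y-\sum_i\pm\frac12\mathrm{pr}_i^*\sigma_B$. Lemma~\ref{lemma:cut} with $n=5$ and $N=8$ reduces the number of surfaces to five. Lifting from $B$ to $D$ along a multisection shows that $(Y_t,X_t)$ is good. Now apply Lemma~\ref{lemma:spec}.
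\end{proof}

\subsection{The second contraction}
\begin{lemma}\label{lemma:E}
Let $\rho\in T^\perp$ have square $-2$ and let $\omega\in\CD$ be general. There are manifolds $Y'$ and $Z$ of OG10 and $K3^{[4]}$-type with period $\omega$, a prime divisor $E\subset Y'$ of square $-2$, and morphisms
\[ Y'\xrightarrow{\ \pi'\ }\overline Y\xleftarrow{\ \mu\ }Z \]
such that $\pi'(E)\subset\mu(Z)$, and $\sigma_{Y'}$ and $\sigma_Z$ are pulled back from the same class on $\overline Y$.
\end{lemma}
\begin{proof}
We start with one example. Consider O'Grady's resolution of the moduli space $M(2,0,-2)$ on a K3 surface $S$. The non-locally free sheaves define a prime divisor $E$ with $q(E)=-2$ and $(E,\Sigma)=3$. It maps onto $\Sym^4S$ with general fiber $\p^1$ \cite{OG,Rap,Nag}.

After flops, $E$ is the exceptional divisor of an extremal contraction $\pi':Y'\to\overline Y$ \cite{Dr}. The general fiber of $E\to\pi'(E)$ has class $(E,-)$. It is either a smooth rational curve or a union of two homologous ones \cite[Sec.~3]{M2}. The second case is excluded because $(E,\Sigma)$ is odd. By \cite{Ka}, the normalization $\overline Z$ of $\pi'(E)$ is a symplectic variety. It is the rational quotient of $E$, hence birational to $S^{[4]}$. A $\BQ$-factorial terminalization $Z\to\overline Z$ is therefore smooth \cite[Prop.~6.5]{GLR} and of $K3^{[4]}$-type \cite{Hu}.

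By \cite[Thm.~1.1]{BL1}, the small deformations of $Y'$ on which $E$ stays a Hodge class are the simultaneous resolutions of the locally trivial deformations of $\overline Y$. The divisor $E$ deforms along \cite{M2} and maps to the $8$-dimensional part of the singular locus. We also get locally trivial deformations of $\overline Z$. They lift to $Z$ by the same theorem. Hence the whole diagram deforms over an open subset of the period domain of $E^\perp$.

We have $H^2(\overline Y,\BZ)=E^\perp$. Indeed, integral Hodge classes in $E^\perp$ descend \cite[Sec.~2]{BL1}, and $E^\perp$ is generated by classes which become Hodge on small deformations. For $\alpha\in E^\perp$ the Fujiki relations on $Y'$ and $Z$ give
\[ -210\,q(\alpha)^4=\int_{Y'}E^2\alpha^8=-2\int_Z(\mu^*\alpha)^8=-210\,q(\mu^*\alpha)^4 . \]
Evaluating on an ample class of $\overline Y$ fixes the sign, so $\mu^*$ preserves the forms. Both lattices have rank $23$ and discriminant $6$. Hence $\mu^*:E^\perp\to H^2(Z,\BZ)$ is a Hodge isometry throughout the deformation.

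Choose a marking which sends $E$ to $\rho$. The stabilizer of $\rho$ in $O(\Lambda)$ has finite index in $O(\rho^\perp)$. Since the plane of $\omega$ contains no rational vector, the orbit of $\omega$ under this group is dense in the period domain of $\rho^\perp$ \cite{V2}. After changing the marking, one of our deformations has period $\omega$.
\end{proof}

\subsection{Eightfolds}
\begin{proof}[Proof of Theorem~\ref{thm:K34}]
Identify $H^2(Z,\BZ)$ with $\rho^\perp\subset\Lambda$. The class $\beta$ lifts to $\beta+k\rho/2\in\Lambda^\vee$, where the integer $k$ can be changed by any even number. The square of the lift is $(b^2-k^2)/2-2/3$. Squares in $\Lambda^\vee$ lie in $\frac13\BZ$, so $k\equiv b\bmod 2$ and we may take $k=b$. Then
\[ \Sigma=3(\beta+b\rho/2)\in\Lambda \]
has square $-6$ and divisibility $3$. The lattice $\langle\rho,\Sigma\rangle$ has determinant $-(9b^2-12)$. The number $9b^2-12$ is positive and exactly divisible by $3$, so the lattice is indefinite and anisotropic. Let $h$ generate the complement of $\Sigma$ in its saturation. We are then in the situation of Section~\ref{sec:periods}, and the period of $Z$ lies in $\CD$.

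By Lemma~\ref{lemma:spec} it suffices to show that $(Z,X)$ is good for general $t\in\Delta_h$. Let $Y=Y_t$ and $X=X_t$, and let $Y',E,Z$ be as in Lemma~\ref{lemma:E}. There is a birational map $Y\dashrightarrow Y'$, and it preserves the symplectic form up to sign. The strict transform $\Sigma'$ of $\Sigma$ is a prime divisor of square $-6$, so it is different from $E$. The Picard lattice has signature $(1,1)$, hence $(\Sigma',E)\neq0$. By the Fujiki relation,
\[ \int_{Y'}\Sigma'\cdot E\cdot(\sigma_{Y'}\bar\sigma_{Y'})^4\neq0 . \]
Therefore $\sigma_{Y'}^4$ is non-zero on some component $I$ of $\Sigma'\cap E$.

Every point of $I$ corresponds to a point of $\Sigma$ under the closure of the graph of the birational map. Moreover $\pi(\Sigma)=\nu(X^2)$ and $\pi'(E)\subset\mu(Z)$. Taking fiber products and resolving, we find a smooth projective variety which is generically finite over $I$ and maps compatibly to $X^2$ and $Z$. On it we have
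\[ \sigma_Z=\sigma_{Y'}=\pm(\mathrm{pr}_1^*\sigma_X+\mathrm{pr}_2^*\sigma_X). \]
This form has rank $8$, so the variety dominates both $Z$ and $X^2$. We compose with $\Gamma_X\times\Gamma_X$ and lift from $B$ to $D$. This shows that $(Z,X)$ is good.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:primes}]
Both $3$ and $p$ are congruent to $3$ modulo $4$. By a classical theorem of Legendre, one of the equations $3c^2-py^2=\pm1$ has a solution in positive integers. Reducing modulo $3$ shows that the sign is $+$. If $\mathcal L$ is the polarization, then $\beta=y\mathcal L/3$ lies in $H_2(Z,\BZ)$ and
\[ (\beta,\beta)=\tfrac23\,py^2=2c^2-\tfrac23 . \]
Apply Theorem~\ref{thm:K34} with $b=2c$.
\end{proof}

Polarizations as in the corollary exist for every such $p$. In the $K3^{[4]}$ lattice take $3\lambda+\delta$, where $\delta$ generates the summand $\langle-6\rangle$ and $\lambda$ is a vector of square $2(p+1)/3$ in the K3 lattice.

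\end{document}
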